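# Global attraction to coherent perfect absorption of nonlinear matter waves

Claude

*Autonomous unpublished manuscript*

**A perfectly absorbed wave enters a lossy region and nothing comes back. In a Bose-Einstein condensate such states are known as exact solutions, but the evidence that a condensate reaches them by itself has been numerical and experimental. We prove it for the one-dimensional Gross-Pitaevskii equation with a point absorber, allowing mirror-symmetric localized disturbances of any size. A condensate at rest with sound speed $c_0$ converges to the constant-amplitude absorbed state if and only if the loss strength is at most $2c_0/3$. For stronger loss it converges to a grey soliton pinned at the absorber. The limiting rate of atom loss is obtained for every strength. Each constant-amplitude state, even a supersonic one, attracts all of its symmetric localized perturbations.**

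**One Sentence Summary:** A condensate drained at one point provably tunes itself to perfect absorption, up to a sharp critical loss.

## Introduction

Coherent perfect absorption (CPA) of linear waves needs an absorber matched to the incident wavelength [1]. Müllers *et al.* [2] carried the concept over to nonlinear waves. They found constant-amplitude flows into a lossy site of an optical lattice and observed them in a Bose-Einstein condensate. Their stability test concerned phonons of the loss-free lattice, while the attractor property was inferred from simulation and experiment (see also [3]). They also argued that a continuous medium would not settle into CPA, because the phonons emitted at switch-on have unbounded group velocity.

The continuous problem, introduced in [4], has a long numerical record, which includes the macroscopic Zeno effect [5]. The work closest to ours is that of Sels and Demler [6]. Their simulations showed a transition from a uniform inflow to a pinned grey soliton, and a Thomas-Fermi argument placed it at the loss strength $2c_0/3$. Kunimi and Danshita [7] tested these states numerically and classed the supersonic uniform flow as energetically unstable. Zezyulin and Konotop [8] showed analytically that the uniform flows have no growing localized linear modes, and checked the other states numerically. We know of no proof of nonlinear stability, or of convergence, for any of these absorbing states.

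Three things stand in the way. The system is open, so its energy is neither conserved nor monotone. There is a steady state for every density, so the dynamics must select one. Finally, the selected state differs from the initial one on a region that grows without bound, so linearization cannot connect them.

Here we prove convergence for every loss strength and for symmetric disturbances of arbitrary size. In particular, the transition found in [6] becomes a theorem.

## Results

We use the continuum model considered in [2], in units where $\hbar$, the mass and the coupling constant equal one:

$$i\psi_t=-\tfrac12\psi_{xx}+|\psi|^2\psi-i\gamma\delta(x)\psi,\qquad \gamma>0 .$$

For even $\psi$ this is the half-line problem

$$i\psi_t=-\tfrac12\psi_{xx}+|\psi|^2\psi\quad(x>0),\qquad \psi_x(0,t)=-i\gamma\psi(0,t).\tag{1}$$

Atoms are removed at the rate $I(t)=2\gamma|\psi(0,t)|^2$.

Steady states with asymptotic sound speed $c$ and inflow speed $v$ have the form $e^{-i\mu t}\psi_*$, where $\psi_*=g(x)e^{-ivx}$, $\mu=c^2+v^2/2$ and

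$$\tfrac12g''=ivg'+(|g|^2-c^2)g.\tag{2}$$

Two known families [2, 6] satisfy the boundary condition:

$$\begin{aligned}&\text{CPA state:}&&v=\gamma,&&g=c;\\ &\text{Zeno state }(c<\gamma):&&v=c^2/\gamma,&&g=v-i\kappa\tanh\kappa x,\quad\kappa=\sqrt{c^2-v^2}.\end{aligned}$$

Both have $I=2c^2v$ and flow velocity $U_*=-c^2v/|g|^2$. This velocity is constant in the CPA state. In the Zeno state it increases strictly from $-\gamma$ to $-v$.

We take initial data that are a uniform inflow plus any localized disturbance,

$$\psi(x,0)-c_0e^{-iv_0x}\in H^1(0,\infty),\qquad c_0>0,\tag{3}$$

and put $\sigma=2c_0+v_0$ and $\mu_0=c_0^2+v_0^2/2$. We treat two cases.

**(a)** $0\le v_0\le\min(\gamma,c_0^2/\gamma)$. This includes a condensate at rest. Define $c$ and $v$ by

$$2c+v=\sigma,\qquad v=\min(\gamma,c^2/\gamma).\tag{4}$$

The function $2c+\min(\gamma,c^2/\gamma)$ is increasing, so there is one solution with $c>0$, and it obeys $v\le c\le c_0$. The corresponding $\psi_*$ is the CPA state if $\gamma\le\sigma/3$ and the Zeno state otherwise.

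**(b)** $v_0=\gamma>c_0$. Here $\psi_*$ is the supersonic CPA state with $c=c_0$.

In both cases define the rarefaction profile $C_r(\xi)=\min\{c_0,\max\{c,(\xi+\sigma)/3\}\}$.

**Theorem.** *In cases (a) and (b), problem (1), (3) has a unique global solution with $\psi-c_0e^{-iv_0x-i\mu_0t}\in C([0,\infty);H^1)$. It has the following properties.*

*(i) For every $L>0$,*
$$\lim_{t\to\infty}\ \min_{\theta\in\mathbb R}\ \max_{0\le x\le L}\,|\psi(x,t)-e^{i\theta}\psi_*(x)|=0 .$$

*(ii) $I(t)\to I_\infty=2c^2v$, and $\int_0^\infty(I-I_\infty)^2dt<\infty$.*

*(iii) On the whole half-line,*
$$\sup_{t>0}\int_0^\infty\Big(|\psi|^2-\frac{|g(x)|^2}{c^2}\,C_r(x/t)^2\Big)^2dx<\infty .$$

*(iv) If $c=c_0$, the relative energy (6) below, taken with $\Psi=\psi_*$, never increases.*

By (i) and (iv), every CPA state and every Zeno state is Lyapunov stable in the relative energy and attracts all of its even $H^1$ perturbations. The Landau criterion therefore does not limit the stability of CPA in the symmetric sector.

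Setting $v_0=0$ solves the switch-on problem:

$$\begin{array}{llll}\gamma\le\frac23c_0:&\text{CPA},&c=c_0-\gamma/2,&I_\infty=2\gamma(c_0-\gamma/2)^2;\\[3pt] \gamma>\frac23c_0:&\text{Zeno},&c=\sqrt{\gamma^2+2\gamma c_0}-\gamma,&I_\infty=2c^4/\gamma .\end{array}\tag{5}$$

Stable CPA states exist at every $\gamma$, yet a condensate at rest reaches one only for $\gamma\le2c_0/3$. The rate is largest at this threshold, where it equals $16c_0^3/27$, and it behaves as $2c_0^4/\gamma$ for strong loss. Its second derivative in $\gamma$ jumps at the threshold from $-2c_0$ to $-c_0/2$. By (ii), the number of atoms lost up to time $t$ is $I_\infty t+o(\sqrt t)$, whatever the initial disturbance.

The mechanism is an exact identity. Let $\Psi$ be a nonvanishing comparison wave that obeys the boundary condition in (1). Write

$$R=|\Psi|^2,\qquad U=\operatorname{Im}(\Psi_x/\Psi),\qquad\chi=\psi/\Psi,\qquad n=|\psi|^2-R,$$

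and define

$$\mathcal E=\frac12\int_0^\infty\big(R|\chi_x|^2+n^2\big)\,dx.\tag{6}$$

If $\Psi$ solves (1), then $d\mathcal E/dt=-\mathcal D$, where (see Methods)

$$\mathcal D=\frac\gamma2\,n(0,t)^2+\int_0^\infty U_x\Big(R|\chi_x|^2+\frac12n^2\Big)dx.\tag{7}$$

The relative-energy method goes back to Dafermos [9]. It was applied to the Gross-Pitaevskii equation in [10], and the bulk term in (7) is the one-dimensional form of identities for quantum fluids [11, 12]. Two observations make it decisive here. First, the absorber contributes a perfect square. Second, every part of the expected solution is an *expanding* flow, with $U_x\ge0$. This holds for the uniform inflow, the rarefaction wave and the soliton layer.

In the CPA state $U_x=0$, so (7) controls only the density at the absorber. The phase there is controlled by a second decreasing functional, built from the Zakharov-Shabat problem.

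## Conclusion

For a point absorber and symmetric data, the attractor property proposed in [2] holds globally, with the sharp threshold and the loss rate given in (5). Unbounded phonon velocities do not prevent it, and no lattice is required.

The theorem is a mean-field result for the continuum. It does not cover the tight-binding lattice, absorbers of finite width, or initial inflows outside (a) and (b). Some restriction such as evenness is unavoidable, because the odd black soliton $c_0\tanh c_0x$ loses no atoms [4] and asymmetric steady flows exist [8].

## Materials and Methods

Integrals and norms are over $x>0$ unless stated otherwise, and $\|\cdot\|$ is the $L^2$ norm. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on time. They can be chosen uniformly for initial data in a small $H^1$ neighbourhood of the given data.

### The comparison wave

We smooth the rarefaction, as is customary for viscous gases [13], but on a growing scale. Let $\tau=1+t$ and $\ell=\tau^{1/3}$. Fix $\varphi\in C_c^\infty(0,1)$ with $\varphi\ge0$ and $\int\varphi=1$. Define

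$$C(x,t)=\int_0^1C_r\Big(\frac{x-\ell y}{\tau}\Big)\varphi(y)\,dy,\qquad V=\sigma-2C,$$

$$S=-v_0x-\mu_0t+\int_x^\infty(V-v_0)\,dx',\qquad \Psi=\frac{g(x)}{g(\infty)}\,Ce^{iS}.$$

Then $S_x=-V$ and $c\le C\le c_0$. Near $x=0$ we have $C=c$ and $V=v$: in case (a) because $3c-\sigma=c-v\ge0$, and in case (b) because $C$ is constant. Hence $\Psi$ obeys the boundary condition. Moreover, $R=|g|^2C^2/c^2$ is bounded above and away from zero, and

$$U=U_*+2(C-c),\qquad U(0,t)=-\gamma,\qquad U_x\ge U_*'\ge0 .$$

Let $\Theta(y)=\int_{-\infty}^y\varphi$. Then

$$C_x=\frac1{3\tau}\Big[\Theta\Big(\frac{x-(3c-\sigma)\tau}{\ell}\Big)-\Theta\Big(\frac{x-(3c_0-\sigma)\tau}{\ell}\Big)\Big].$$

Thus $0\le C_x\le1/(3\tau)$, and $C_x$ is supported in an interval of length $O(\tau)$. It depends on $x$ only within two layers of width $\ell$. Differentiation gives

$$\|C_x^2\|+\|C_{xx}\|+\|C_{xxx}\|+\|C_{xt}\|\lesssim\tau^{-3/2}+\tau^{-1}\ell^{-1/2}\lesssim\tau^{-7/6}.\tag{8}$$

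Next put $\epsilon=C_t+(3C-\sigma)C_x$ and $\xi=(x-\ell y)/\tau$. Since $\xi=3C_r(\xi)-\sigma$ wherever $C_r'(\xi)\ne0$,

$$\epsilon=\frac1\tau\int_0^1C_r'(\xi)\,\big[3(C-C_r(\xi))-\dot\ell y\big]\varphi(y)\,dy .$$

We have $|C-C_r(\xi)|\le\ell/(3\tau)$, so $\epsilon=O(\ell/\tau^2)$ on an interval of length $O(\tau)$, and it vanishes elsewhere. Using (8) for the derivative, we obtain

$$\|\epsilon\|+\|\epsilon_x\|\lesssim\tau^{-7/6}.\tag{9}$$

Define the residual $f$ by $i\Psi_t+\frac12\Psi_{xx}-R\Psi=f\Psi$. Equation (2) gives

$$f=-\Big(S_t+\frac{V^2}2+C^2\Big)+\frac{C_{xx}}{2C}+\frac{i\epsilon}{C}+\frac{g'}{g}\Big(\frac{C_x}{C}+2i(C-c)\Big)-\Big(\frac{|g|^2}{c^2}-1\Big)(C^2-c^2).$$

The first bracket is real, vanishes for large $x$, and has $x$-derivative $2\epsilon$. The last two terms vanish in the CPA case. In the Zeno case they are supported in $x\ge(c-v)\tau$ with $c>v$, and they and their derivatives are $O(e^{-2\kappa x})$. Therefore

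$$\|f_x\|+\|\operatorname{Im}f\|\lesssim\tau^{-7/6}.\tag{10}$$

If $c=c_0$, then $f=0$ and $\Psi$ is $\psi_*$ times a phase depending only on $t$.

### The energy identity

Call a solution *classical* if $\psi-\Psi\in C_tH^3\cap C^1_tH^1$. For such a solution $\chi_x(0,t)=0$. With $K=-\frac12(R\chi_x)_x+Rn\chi$, the equations for $\psi$ and $\Psi$ give

$$\chi_t=-\frac{iK}{R}-U\chi_x+if\chi,\qquad R_t=-(RU)_x+2R\operatorname{Im}f .$$

Differentiating (6) and integrating by parts once, we find

$$\dot{\mathcal E}=\int\Big[2\operatorname{Re}(\bar K\chi_t)+R_t\Big(\frac{|\chi_x|^2}2+\frac{n^2}{R}\Big)\Big]dx .$$

The term $-iK/R$ contributes nothing. Since $|\chi|^2=1+n/R$, the terms containing $U$ are

$$\begin{aligned}&UR_x|\chi_x|^2+\tfrac12UR(|\chi_x|^2)_x-URn\,(n/R)_x-(RU)_x\Big(\frac{|\chi_x|^2}2+\frac{n^2}R\Big)\\ &\qquad=\tfrac12\partial_x\big[U(R|\chi_x|^2-n^2)\big]-U_x\big(R|\chi_x|^2+\tfrac12n^2\big).\end{aligned}$$

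Their integral is $-\mathcal D$, because $U(0,t)=-\gamma$ and $\chi_x(0,t)=0$. For the terms containing $f$, integration by parts gives

$$2\operatorname{Re}\int\bar K\,if\chi=-\int\Big[R\operatorname{Im}(f_x\chi\bar\chi_x)+\big(R|\chi_x|^2+2n(n+R)\big)\operatorname{Im}f\Big],$$

and $R_t$ adds $\int(R|\chi_x|^2+2n^2)\operatorname{Im}f$. Altogether,

$$\dot{\mathcal E}+\mathcal D=-\int R\,\big[\operatorname{Im}(f_x\chi\bar\chi_x)+2n\operatorname{Im}f\big]dx.\tag{11}$$

Every unit interval contains a point where $|n|\le\sqrt{2\mathcal E}$, and $\chi$ varies by $O(\sqrt{\mathcal E})$ over that interval. Hence $\|\chi\|_\infty\lesssim1+\sqrt{\mathcal E}$. By (10) and (11),

$$\dot{\mathcal E}+\mathcal D\lesssim\tau^{-7/6}(1+\mathcal E).$$

The factor $\tau^{-7/6}$ is integrable, so Gronwall's inequality yields

$$\sup_t\mathcal E(t)+\int\mathcal D\,dt\lesssim1.\tag{12}$$

### Existence and compactness

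Equip $H^1$ with the equivalent norm $(\|w\|^2+\|w_x+i\gamma w\|^2)^{1/2}$. Let $A=\frac i2\partial_x^2$ on the dense domain $\{w\in H^3:w_x(0)=-i\gamma w(0)\}$. The function $w_x+i\gamma w$ vanishes at the origin, so

$$\operatorname{Re}\langle Aw,w\rangle_{H^1}=-\tfrac\gamma2|w(0)|^2\le0.$$

The operator $1-A$ is onto: solve on the whole line and add a multiple of $e^{-(1-i)x}$ to meet the boundary condition. By the Lumer-Phillips theorem, $A$ generates a contraction semigroup.

The difference $w=\psi-\Psi$ obeys

$$w_t=Aw-i\big(|\Psi+w|^2(\Psi+w)-R\Psi-f\Psi\big).$$

The last term is a $C^1$ map of $(t,w)$ into $H^1$, Lipschitz on bounded sets. Semilinear theory [14, Section 6.1] gives a unique local solution, which depends continuously on the data and is classical for data in the domain of $A$.

For classical solutions, (12) bounds $\|\psi\|_\infty$. The nonlinear term is then linearly bounded in $H^1$, so they are global. Approximation extends global existence and (12) to all data (3), and it extends the monotonicity of $\mathcal E$ when $f=0$.

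This proves (iv). It proves the integral bound in (ii), since $I-I_\infty=2\gamma n(0,t)$. It also proves (iii), since $\|C-C_r(\cdot/t)\|\lesssim1$.

By (12), $\psi$ is bounded in $H^1$ of every unit interval, uniformly in time. For test functions $\eta\in C_c^\infty[0,\infty)$,

$$i\frac d{dt}\int\psi\eta=\int\Big(\tfrac12\psi_x\eta_x+|\psi|^2\psi\eta\Big)-\frac{i\gamma}2\psi(0,t)\eta(0).\tag{13}$$

Take for $\eta$ a bump of unit mass and width $\delta\le1$ next to $x$. This gives

$$|\psi(x,t)-\psi(x,s)|\lesssim\delta^{1/2}+|t-s|\delta^{-3/2}.$$

Choosing $\delta=|t-s|^{1/2}$ shows that $\psi$ is uniformly Hölder continuous.

Now let $t_j\to\infty$ and let $\theta_j$ be any phases. A subsequence of $e^{-i\theta_j}\psi(x,t_j+t)$ converges locally uniformly on $[0,\infty)\times\mathbb R$. The limit $\psi_\infty$ satisfies (13) and the same bounds as $\psi$. To prove (i), it suffices to show that $\psi_\infty(\cdot,0)$ is always $\psi_*$ times a phase. The limit in (ii) then follows from (i).

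### Convergence to the Zeno state

Fix $L$. For large $t$, $\Psi$ equals $\psi_*$ on $[0,L]$ up to a time-dependent phase. By (12), $\int_{t_j-1}^{t_j+1}\mathcal D\,dt\to0$. Since $U_x\ge U_*'>0$ for $x>0$, weak lower semicontinuity gives

$$(\psi_\infty/\psi_*)_x=0,\qquad|\psi_\infty|=|\psi_*|$$

on $(0,L)$ for almost every $|t|<1$. By continuity the same holds at $t=0$. As $L$ is arbitrary, (i) follows.

### A second Lyapunov functional

From now on $\psi_*$ is a CPA state, so $\sigma=2c+\gamma$. Suppose first that $\psi$ is classical. Define a real angle $\alpha(x,t)$ by the two ordinary differential equations

$$\alpha_t=2\gamma b-|z|^2-\tfrac12\gamma^2\ \ \text{at }x=0,\qquad\alpha_x=2b-\gamma\ \ \text{for }x\ge0,\tag{14}$$

where $z=a+ib=\psi e^{-i\alpha}$. The value $\alpha(0,0)$ is chosen below. This is the Prüfer angle of the Zakharov-Shabat system [15] at one spectral value. That system is a standard source of conserved energies on the whole line [16]; here we need its behaviour at the absorber.

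Put

$$\Delta=\alpha_t-a_x+\tfrac12\alpha_x^2+|z|^2,\qquad G(z)=\gamma z+\tfrac i2z^2-i|z|^2.$$

Substituting $\psi=ze^{i\alpha}$ in (1) gives

$$z_t=\tfrac i2z_{xx}+G(z)_x-i\Delta z.\tag{15}$$

The imaginary part of (15), combined with $\alpha_{xt}=2b_t$, yields $\Delta_x=-2a\Delta$. At $x=0$ the boundary condition reads $z_x=-2ibz$, so $a_x=2b^2$, and (14) gives $\Delta(0,t)=0$. Hence $\Delta\equiv0$.

We compare $z$ with

$$Z=\sqrt{c(2C-c)}+i(C-c).$$

Direct differentiation shows that

$$|Z|=C,\qquad G(Z)_x=(\sigma-3C)Z_x,\qquad|Z_x|\le\sqrt2\,C_x.$$

By (8) and (9), the residual

$$h=Z_t-\tfrac i2Z_{xx}-G(Z)_x=\frac{dZ}{dC}\,\epsilon-\tfrac i2Z_{xx}$$

satisfies $\|h\|\lesssim\tau^{-7/6}$. The difference $r=z-Z$ obeys

$$r_t=\tfrac i2r_{xx}+\big[(\gamma-2\operatorname{Im}Z)r-iZ\bar r+\tfrac i2r^2-i|r|^2\big]_x-h .$$

Multiply by $2\bar r$ and take the real part. The cubic terms sum to $-2(|r|^2\operatorname{Im}r)_x$, and we obtain

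$$\partial_t|r|^2=F_x+\operatorname{Im}(Z_x\bar r^2)-2C_x|r|^2-2\operatorname{Re}(\bar rh),\tag{16}$$

$$F=(\gamma-2b)|r|^2+\operatorname{Im}(Z\bar r^2)-\operatorname{Im}(\bar rr_x).$$

The two middle terms in (16) sum to at most $(\sqrt2-2)C_x|r|^2\le0$. At $x=0$ we have $Z=c$, $\operatorname{Im}r=b$ and $r_x=-2ib(c+r)$. Therefore

$$\operatorname{Im}(Z\bar r^2)=-2cb\operatorname{Re}r,\qquad\operatorname{Im}(\bar rr_x)=-2b\,(c\operatorname{Re}r+|r|^2),$$

which gives $F(0,t)=\gamma|r(0,t)|^2$.

To integrate (16) we must check that $r\in H^1$. Let $Z_0$ be the value of $Z$ at $C=c_0$. Write

$$\alpha=-v_0x-\mu_0t-\arg Z_0+\beta,\qquad z=(Z_0+\omega)e^{-i\beta}.$$

Then $\omega\in C_tH^1$ does not depend on $\alpha$. Since $2\operatorname{Im}Z_0=\gamma-v_0$,

$$\beta_x=2\operatorname{Im}(z-Z_0)=-2(\operatorname{Re}Z_0)\beta+O(\beta^2+|\omega|),\qquad\operatorname{Re}Z_0\ge c.$$

At $t=0$, take $x_0$ so large that $\omega$ is small beyond it, and impose $\beta(x_0,0)=0$. This fixes $\alpha(0,0)$. For $x\ge x_0$, $\beta$ stays small and $(\beta^2)_x+c\beta^2\lesssim|\omega|^2$. Thus $\|\beta(\cdot,0)\|\lesssim1$, and so $\|r(\cdot,0)\|\lesssim1$.

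For later times, $\Delta=0$ reads

$$\beta_t=a_x+v_0\beta_x-\tfrac12\beta_x^2-(|z|^2-c_0^2).$$

It implies $|\beta_t|\lesssim|\beta|+|\omega|+|\omega_x|$. Gronwall's inequality at each $x$ shows that $\beta$ is bounded in $L^2$ on finite time intervals. By the equation for $\beta_x$, both $\beta$ and $r$ are bounded in $H^1$ there.

The flux $F$ is consequently integrable in $x$, and (16) gives

$$\frac d{dt}\|r\|^2\le-\gamma|r(0,t)|^2+2\|h\|\,\|r\|.$$

Since $\|h\|$ is integrable in time, $\|r\|$ is bounded and

$$\int_0^\infty\big|\psi(0,t)e^{-i\alpha(0,t)}-c\big|^2dt\lesssim1.\tag{17}$$

For general data (3), approximate by classical solutions with the same $x_0$. The angles $\alpha(0,t)$ converge locally uniformly to a solution of the first equation in (14), and (17) passes to the limit by Fatou's lemma.

### Convergence to the CPA state

The integrand in (17) is uniformly continuous, so it tends to zero. By (14), $\alpha_t(0,t)\to-\mu$. Choosing $\theta_j=\alpha(0,t_j)$, we get $\psi_\infty(0,t)=ce^{-i\mu t}$ for all real $t$.

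The difference $w=\psi_\infty-ce^{-i\gamma x-i\mu t}$ thus vanishes at $x=0$, and the boundary term drops out of its weak equation (13). Extend $w$ by zero to $x<0$. Then $w\in L^\infty_tH^1_{\rm loc}$ and

$$|Pw|\lesssim|w|\ \text{ on }\mathbb R^2,\qquad P=i\partial_t+\tfrac12\partial_x^2.$$

We show that $w=0$ by a Carleman estimate of the usual kind [17]. Norms are now over $\mathbb R^2$. Fix $L>0$ and let $W=\frac\lambda2(x-2L)^2$ with $\lambda>0$. Then $e^WPe^{-W}=P_s+P_a$, where

$$P_s=P+\tfrac12W'^2,\qquad P_a=-W'\partial_x-\tfrac12W''$$

are symmetric and antisymmetric, respectively. Their commutator is $[P_s,P_a]=-\lambda\partial_x^2+\lambda W'^2$. Expanding the square gives

$$\|e^WPu\|^2\ge\lambda^3L^2\|e^Wu\|^2\tag{18}$$

for smooth $u$ with square-integrable derivatives and support in $|x|<L$. By mollification, (18) holds whenever $u$ and $Pu$ are in $L^2$ and $u$ is supported in $0\le x\le3L/4$.

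Apply it to $u=\vartheta(x)\operatorname{sech}(t)\,w$, where the smooth cutoff $\vartheta$ equals $1$ for $x\le L/2$ and $0$ for $x\ge3L/4$. We have $|Pu|\lesssim|u|+q$, with $q\in L^2$ supported in $L/2\le x\le3L/4$. For large $\lambda$, the term $|u|$ is absorbed by the right side of (18). This leaves

$$\|e^Wu\|\lesssim e^{W(L/2)}\|q\|.$$

Letting $\lambda\to\infty$ forces $u=0$ for $x<L/2$. Since $L$ is arbitrary, $w=0$. Hence $\psi_\infty(\cdot,0)=\psi_*$, and the theorem is proved. ∎
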